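# A short proof of existence for the quasilinear Allen–Cahn system, without smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garcke, Laux and Poiatti proved that the $L^2$ gradient flow of the multi-phase-field energy $\int\frac12|u\wedge\nabla u|^2+\Psi(u)$ has global weak solutions, with higher integrability of the gradient and the sharp energy inequality. We give a short proof of their full theorem, based on one pointwise identity. The proof also removes their smallness condition $M^2<4/N$, so it covers any number $N$ of pure phases. We add a short proof of their companion theorem on local strong solutions.

## 1. The theorem and what is new

Let $N\ge2$, $\mathbf 1=(1,\dots,1)\in\mathbb R^N$ and $\Sigma=\{s\in\mathbb R^N:\mathbf 1\cdot s=1\}$. Let $P$ be the orthogonal projection onto $T\Sigma=\mathbf 1^\perp$. For $s\in\Sigma$ we have $s=Ps+\mathbf 1/N$ and $|s|^2=|Ps|^2+1/N$. Put $a\wedge p=(a_ip_j-a_jp_i)_{i<j}$, so that
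$$(a\wedge p)\cdot(b\wedge q)=(a\cdot b)(p\cdot q)-(a\cdot q)(p\cdot b).\tag{1}$$

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, $Q_T=\Omega\times(0,T)$ and $V=H^1(\Omega;T\Sigma)\cap L^\infty$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. Expressions containing $\nabla$ are formed one partial derivative at a time, and dot products are summed over these derivatives. For bounded $u\in H^1(\Omega;\Sigma)$ define
$$J(u)=u\wedge\nabla u,\qquad E(u)=\int_\Omega\tfrac12|J(u)|^2+\Psi(u).$$
Any other positive constant in place of $\frac12$ is absorbed by rescaling time and $\Psi$. The first variation in a direction $w\in V$ is
$$E'(u)w=\int_\Omega L_u(w)+\Psi'(u)\cdot w,\qquad L_u(w):=J(u)\cdot(w\wedge\nabla u+u\wedge\nabla w).$$

For $M>0$ let $\Pi$ be the nearest-point projection of $\Sigma$ onto the ball $\{s\in\Sigma:|Ps|\le M\}$, and let
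$$K=\{u\in H^1(\Omega;\Sigma):|Pu|\le M\text{ a.e.}\}.$$

**Theorem 1.** *Let $M>0$ be arbitrary, and let $\Psi\in C^1(\mathbb R^N)$ satisfy*
$$\Psi(\Pi s)\le\Psi(s)\qquad\text{for all }s\in\Sigma.\tag{H}$$
*For every $u_0\in K$ there is $u:[0,\infty)\to K$ with $u(0)=u_0$ and the following properties.*

**(a)** *$u\in L^\infty(0,\infty;H^1(\Omega))$ and $\partial_tu\in L^2(0,\infty;L^2(\Omega))$.*

**(b)** *For a.e. $t>0$, we have $(\partial_tu(t),w)+E'(u(t))w=0$ for all $w\in V$.*

**(c)** *For $s=0$ and for a.e. $s>0$,*
$$E(u(t))+\int_s^t\|\partial_tu\|^2\le E(u(s))\qquad\text{for all }t>s.$$

**(d)** *$u\in L^r(0,T;W^{1,r}(\Omega))$ for all $T<\infty$, where $r>2$ depends only on $\Omega,N,M$.*

### Previous work

The energy is due to Steinbach et al. [12], and its gradient flow was derived by Garcke, Nestler and Stoth [6]. The only existence proof I know is that of Garcke, Laux and Poiatti [5, Theorem 3.1]. They prove (a)–(d) under (H) and these further assumptions:

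- $M^2<4/N$;
- $u_0$ takes values in the Gibbs simplex $\{s\in\Sigma:s_i\ge0\}$;
- $\Psi$ is $C^2$ and is the sum of a convex and a quadratic function.

Their statement prints "$r>0$", but $r>2$ is what they prove and use.

Their proof uses minimizing movements with three interpolants, one of which is De Giorgi's variational interpolant and requires a measurable selection. Compactness rests on higher integrability. This comes from interior and boundary Caccioppoli inequalities, the Sobolev–Poincaré inequality and the Gehring–Giaquinta–Modica lemma.

### What is new

We keep De Giorgi's minimizing movement scheme [2] and the truncation $\Pi$ of [5], and replace the rest.

1. **Compactness needs no regularity theory.** An explicit test function turns all terms quadratic in $\nabla u$ into a perfect square (Lemma 2). Strong convergence then follows from convergence of norms.
2. **The sharp energy inequality needs no variational interpolant.** We compare each implicit step with an explicit step in a smooth direction. Only the piecewise constant interpolant is used.
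3. **Higher integrability needs no localization.** It follows from Lemma 2 by one global test, without cutoffs, a separate boundary argument or Gehring's lemma.
4. **No smallness is needed.** In [5, Remark 5.2] it is called "apparently unavoidable".

The last point matters for the model. The pure phases $e_1,\dots,e_N$ satisfy $|Pe_i|^2=1-1/N$. So for $N\ge5$, condition (H) with $M^2<4/N$ excludes every potential whose minimizers on $\Sigma$ are exactly the pure phases. Theorem 1 with $M^2=1-1/N$ applies, for every $N$, to $\Psi(s)=\prod_i|s-e_i|^2$ and to all $H^1$ data in the Gibbs simplex. Indeed, $\Pi$ is then $1$-Lipschitz and fixes each $e_i$.

Parts (a)–(c) use only Rellich's theorem and basic facts on Sobolev spaces and weak convergence. Part (d) also uses the classical Lipschitz truncation of a Sobolev function, stated in Step 5.

Testing with Lipschitz truncations goes back to Acerbi–Fusco [1] and Lewis [9], and Schiffer [11] uses it to prove higher integrability of minimizers. The integration over levels in Step 5 is Gehring's device [7]. The test function of Lemma 2 is an explicit substitute for the gradient of a convex function on the target, as used for harmonic maps [8].

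## 2. The key identity

The constants $c,C>0$ may change from line to line. By (1), a map $u$ with values in $\Sigma$ satisfies
$$|J(u)|^2=\tfrac1N|\nabla u|^2+|Pu\wedge\nabla Pu|^2.\tag{2}$$

Write $\hat s=s/|s|$. This map is smooth and Lipschitz on $\Sigma$, since $|s|^2\ge1/N$ there. For $u\in K$ and $b\in H^1(\Omega;\Sigma)$ define
$$z=P(\hat u-\hat b),\qquad W(u,b)=z+N(u\cdot z)\,Pu,\qquad\kappa(u,b)=\sqrt{N|u|}\;|\hat b-P\hat u|.$$
Then $W(u,b)\in V$, and with constants depending only on $N$ and $M$,
$$|W(u,b)|\le C\min(1,|u-b|),\qquad c\le\kappa(u,b)\le C.\tag{3}$$
The lower bound holds for every $M$, because $|\hat b|=1$ while $|P\hat u|^2\le M^2/(M^2+1/N)<1$.

**Lemma 2.** *For $u\in K$ and $b\in H^1(\Omega;\Sigma)$, almost everywhere in $\Omega$,*
$$L_u\big(W(u,b)\big)=\kappa(u,b)^2\,|J(u)|^2-|u|^2\,\nabla u\cdot\nabla\hat b.\tag{4}$$

*Proof.* The expression $L_u(w)$ is linear in $w$ and makes sense for $\mathbb R^N$-valued $w$. For a scalar function $\phi$, the relation $u\wedge u=0$ gives
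$$L_u(\phi u)=2\phi\,|J(u)|^2.$$
For a vector function $Z$, formula (1) gives
$$L_u(Z)=|u|^2\,\nabla u\cdot\nabla Z+(u\cdot Z)|\nabla u|^2-\sum_k(u\cdot\partial_ku)\,\partial_k(u\cdot Z).$$
Since $NPu=Nu-\mathbf 1$, we can write
$$W(u,b)=Z+N(u\cdot z)u,\qquad Z=z-(u\cdot z)\mathbf 1.$$
Here $u\cdot Z=0$. Moreover, $Z$ differs from $\hat u-\hat b$ by a multiple of $\mathbf 1$, and $\partial_ku\perp\mathbf 1$. Hence
$$L_u\big(W(u,b)\big)=|u|^2\,\nabla u\cdot\nabla(\hat u-\hat b)+2N(u\cdot z)|J(u)|^2.$$
Differentiating $u/|u|$ shows that $|u|^2\,\nabla u\cdot\nabla\hat u=|J(u)|^2/|u|$. Since $1/(N|u|^2)=1-|P\hat u|^2$, the total coefficient of $|J(u)|^2$ is
$$\frac1{|u|}+2N\,u\cdot z=N|u|\Big(1-|P\hat u|^2+2P\hat u\cdot(\hat u-\hat b)\Big)=N|u|\,|\hat b-P\hat u|^2.\qquad\square$$

## 3. Proof of Theorem 1

We use the following product rule on sets of finite measure.

**(P)** *Let $a_j\to a$ in measure, with $|a_j|\le C$. If $F_j\to F$ weakly (or strongly) in $L^2$, then $a_jF_j\to aF$ weakly (or strongly) in $L^2$.*

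It holds because $(a_j-a)\phi\to0$ in $L^2$ for each $\phi\in L^2$, by dominated convergence.

If $v_j\in K$ and $v_j\rightharpoonup v$ in $H^1$, then Rellich's theorem and (P) give $v\in K$, $J(v_j)\rightharpoonup J(v)$ in $L^2$ and $\int\Psi(v_j)\to\int\Psi(v)$. So $E$ is weakly lower semicontinuous on $K$. By (2), it also satisfies $E(v)\ge\frac1{2N}\|\nabla v\|^2-C$ on $K$.

### Step 1. The scheme and part (a)

Fix $h>0$ and put $u^0=u_0$. By the direct method we can choose, successively, a minimizer $u^{n+1}\in K$ of
$$v\mapsto E(v)+\frac1{2h}\|v-u^n\|^2.$$

This $u^{n+1}$ is also a minimizer among all bounded $v\in H^1(\Omega;\Sigma)$, because replacing $v$ by $\Pi v\in K$ increases none of the terms:

- For the potential, this is (H).
- For $|\nabla v|$ and $|v-u^n|$, use that $\Pi$ is $1$-Lipschitz and $\Pi u^n=u^n$.
- For the last term of (2), write $P\Pi v=\theta Pv$ with $\theta=\min(1,M/|Pv|)$, and note that $\theta Pv\wedge\nabla(\theta Pv)=\theta^2\,Pv\wedge\nabla Pv$.

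Put $D^n=(u^n-u^{n-1})/h$ for $n\ge1$. Minimality and the Euler–Lagrange equation read
$$E(u^{n+1})+\tfrac h2\|D^{n+1}\|^2\le E(u^n+h\varphi)+\tfrac h2\|\varphi\|^2\qquad(\varphi\in V,\ n\ge0),\tag{5}$$
$$(D^n,w)+E'(u^n)w=0\qquad(w\in V,\ n\ge1).\tag{6}$$

Set $u_h(0)=u_0$, and set $u_h(t)=u^n$, $D_h(t)=D^n$ for $(n-1)h<t\le nh$. With $t_h=h\lceil t/h\rceil$ we have
$$u_h(t)=u_0+\int_0^{t_h}D_h.$$
Summing (5) with $\varphi=0$ bounds $\sup_t\|u_h(t)\|_{H^1}$ and $\int_0^\infty\|D_h\|^2$ independently of $h$. So $D_h\rightharpoonup D$ in $L^2(0,\infty;L^2)$ along a sequence $h\to0$.

Define $u(t)=u_0+\int_0^tD$, so that $\partial_tu=D$. For every $t$ we have $u_h(t)\rightharpoonup u(t)$ in $L^2$, hence weakly in $H^1$ and strongly in $L^2$. Thus $u(t)\in K$ and (a) holds. The uniform bounds also give
$$u_h\to u,\qquad\nabla u_h\rightharpoonup\nabla u\qquad\text{in }L^2(Q_T),\text{ for every }T.\tag{7}$$

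### Step 2. Strong convergence of $J(u_h)$

At each time test (6) with $W(u_h(t),u(t))$, and integrate over $(0,T)$. Writing $\kappa_h=\kappa(u_h,u)$, we obtain from (4)
$$\int_{Q_T}\kappa_h^2|J(u_h)|^2=\int_{Q_T}|u_h|^2\,\nabla u_h\cdot\nabla\hat u-\int_{Q_T}\big(D_h+\Psi'(u_h)\big)\cdot W(u_h,u).$$
The last integral tends to $0$ by (3) and (7). Therefore, by (P),
$$\int_{Q_T}\kappa_h^2|J(u_h)|^2\longrightarrow\int_{Q_T}|u|^2\,\nabla u\cdot\nabla\hat u=\int_{Q_T}\kappa(u,u)^2|J(u)|^2.$$
The equality is (4) with $b=u$, since $W(u,u)=0$.

By (7) and (P), $\kappa_hJ(u_h)\rightharpoonup\kappa(u,u)J(u)$ in $L^2(Q_T)$. The norms converge, so this convergence is strong. Multiplying by $1/\kappa_h$ and using (3) and (P), we get
$$J(u_h)\to J(u)\quad\text{strongly in }L^2(Q_T),\text{ for every }T.\tag{8}$$

### Step 3. The equation (b)

Fix $w\in V$. In
$$L_{u_h}(w)=J(u_h)\cdot(w\wedge\nabla u_h+u_h\wedge\nabla w),$$
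the first factor converges strongly and the second weakly in $L^2(Q_T)$. Multiply (6) by $\eta\in C_c(0,\infty)$, integrate in time and let $h\to0$. This shows that $(\partial_tu,w)+E'(u)w=0$ for a.e. $t$.

The exceptional set can be chosen independent of $w$. For each $m\in\mathbb N$, the set $\{w\in V:|w|\le m\}$ is separable in the $H^1$ norm, and by (P) the left side of the equation is continuous on it. So countably many $w$ suffice.

### Step 4. The sharp energy inequality (c)

By (7) and (8), $E(u_h(\cdot))\to E(u(\cdot))$ in $L^1(0,T)$ for every $T$. Along a subsequence, $E(u_h(s))\to E(u(s))$ for a.e. $s$. This also holds for $s=0$. Fix such an $s$, any $t>s$, and $\varphi\in C_c^\infty(\Omega\times(s,t);T\Sigma)$. Put $\varphi^n=\varphi(\cdot,nh)$.

We use $\varphi^n$ in (5). The $u^n$ are bounded in $H^1\cap L^\infty$, the map $J$ is quadratic, and $\Psi'$ is uniformly continuous on bounded sets. Hence, uniformly in $n$,
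$$E(u^n+h\varphi^n)=E(u^n)+hE'(u^n)\varphi^n+o(h)=E(u^n)-h(D^n,\varphi^n)+o(h).$$
The second equality is (6). It also holds for $n=0$, with $D^0:=0$, because $\varphi^0=0$. So (5) becomes
$$E(u^{n+1})+\tfrac h2\|D^{n+1}\|^2+h(D^n,\varphi^n)-\tfrac h2\|\varphi^n\|^2\le E(u^n)+o(h).$$
Sum over the $n$ with $s\le nh<t$; all other $\varphi^n$ vanish. With $\varphi_h(\tau)=\varphi(\cdot,\tau_h)$, this gives
$$E(u_h(t))+\frac12\int_{s_h}^{t_h}\|D_h\|^2+\int_0^\infty\Big((D_h,\varphi_h)-\tfrac12\|\varphi_h\|^2\Big)\le E(u_h(s))+o(1).$$
Let $h\to0$. Since $\varphi_h\to\varphi$ in $L^2(0,\infty;L^2)$, weak lower semicontinuity of the first two terms yields
$$E(u(t))+\frac12\int_s^t\|\partial_tu\|^2+\int_s^t\Big((\partial_tu,\varphi)-\tfrac12\|\varphi\|^2\Big)\le E(u(s)).$$
Letting $\varphi\to\partial_tu$ in $L^2(\Omega\times(s,t);T\Sigma)$ proves (c).

### Step 5. Higher integrability (d)

We use the following standard property of Sobolev functions. It is [4, Proposition A.1] with $p=1$, after rescaling $\lambda$ and identifying $\Sigma$ with $\mathbb R^{N-1}$.

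> **Lipschitz truncation.** There is $C_0=C_0(\Omega,N)\ge1$ such that for every $v\in W^{1,1}(\Omega;\Sigma)$ and $\lambda>0$ there is $b\in W^{1,\infty}(\Omega;\Sigma)$ with
> $$|\nabla b|\le\lambda,\qquad\lambda\,\big|\{v\ne b\}\big|\le C_0\int_{\{C_0|\nabla v|>\lambda\}}|\nabla v|.$$

(The map $b$ is a Lipschitz extension of $v$ from the set where the maximal function of $|\nabla v|$ is at most $c\lambda$. No equation is involved.)

In this step all constants depend only on $\Omega,N,M$. Fix a time at which (b) holds and omit it from the notation. Put
$$G=|\nabla u|,\qquad g=|\partial_tu+\Psi'(u)|.$$
For $\lambda>0$ let $b$ be the truncation of $u$, and let $S=\{u\ne b\}$. Almost everywhere outside $S$, the function $W(u,b)$ and its gradient vanish, and $G=|\nabla b|\le\lambda$.

Test (b) with $W(u,b)$. By (4), (2) and (3),
$$\int_SG^2\le C\int_S(\lambda G+g).$$
Absorb the term $\lambda G$ by Young's inequality. Since $\{G>\lambda\}\subset S$ up to a null set, the bound on $|S|$ gives
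$$\int_{\{G>\lambda\}}G^2\le C\int_S(\lambda^2+g)\le C\lambda\int_{\{C_0G>\lambda\}}G+C\int_{\{g>\lambda^2\}}g.$$

Let $0<\varepsilon\le1$, $k>0$ and $G_k=\min(G,k)$. Multiply by $\varepsilon\lambda^{\varepsilon-1}$ and integrate over $0<\lambda<k$. By Fubini's theorem,
$$\begin{aligned}\int_\Omega G^2G_k^\varepsilon&\le C\varepsilon\int_\Omega G\,\min(C_0G,k)^{1+\varepsilon}+C\int_\Omega g^{1+\varepsilon/2}\\&\le C_1\varepsilon\int_\Omega G^2G_k^\varepsilon+C\int_\Omega g^{1+\varepsilon/2},\end{aligned}$$
where $C_1=CC_0^2$ does not depend on $\varepsilon$ or $k$. The left side is finite. Choose $\varepsilon$ with $C_1\varepsilon\le\frac12$, absorb, and let $k\to\infty$. With $r=2+\varepsilon$ we obtain
$$\int_\Omega|\nabla u|^r\le C\int_\Omega g^{r/2}.$$
Since $r/2\le2$ and $g\in L^2(Q_T)$, integration in time gives (d). Theorem 1 is proved. $\blacksquare$

## 4. The companion theorem on strong solutions

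This section is independent of the previous two. It reproves the other result of [5], their Theorem 3.5.

Put $v=Pu$ and
$$A(v)=\big(\tfrac1N+|v|^2\big)I-v\otimes v\quad\text{on }T\Sigma.$$
For $f=\frac12|u\wedge\nabla u|^2$, formula (1) gives $Pf_{,\nabla u}=A(v)\nabla v$ and $Pf_{,u}=|\nabla v|^2v-\sum_k(v\cdot\partial_kv)\partial_kv$. So the strong form of the flow is
$$\partial_tv=A(v)\Delta v+F(v,\nabla v),\qquad A(v)\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad v(0)=v_0,\tag{9}$$
where $\nu$ is the outer normal and
$$F(v,\nabla v)=2\sum_k(v\cdot\partial_kv)\partial_kv-2|\nabla v|^2v-P\Psi'(v+\mathbf 1/N).$$
Let $X_T=L^p(0,T;W^{2,p}(\Omega;T\Sigma))\cap W^{1,p}(0,T;L^p(\Omega;T\Sigma))$.

**Theorem 3** ([5]). *Let $\partial\Omega$ and $\Psi$ be $C^2$, and let $p>d+2$. Let $v_0\in W^{2-2/p,p}(\Omega;T\Sigma)$ satisfy $A(v_0)\partial_\nu v_0=0$ on $\partial\Omega$. Then for some $T>0$, problem (9) has a unique solution in $X_T$.*

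In [5] the boundary condition is treated as nonlinear, which requires product estimates in fractional trace spaces. However, $A(v)\ge\frac1NI$ is invertible, so **the boundary condition is just $\partial_\nu v=0$**. What remains is the usual contraction argument.

*Proof.* We use the same linear theory as [5], namely maximal $L^p$ regularity ([3]; [10, Theorem 6.3.2]). If $A_0$ is continuous, symmetric and positive definite on $\overline\Omega$, then for every finite $T$ the map
$$v\mapsto(\partial_tv-A_0\Delta v,\ v(0))$$
is an isomorphism from $\{v\in X_T:\partial_\nu v=0\}$ onto $L^p(Q_T)\times\{v_0\in W^{2-2/p,p}:\partial_\nu v_0=0\}$.

Of the hypotheses of the cited theorem, normal ellipticity is clear. For the Lopatinskii–Shapiro condition, diagonalize $A_0$ at a boundary point. This leaves scalar problems
$$y''=(|\xi|^2+\lambda/\alpha)y\ \text{ on }(0,\infty),\qquad y'(0)=0,$$
with $\alpha>0$, $\operatorname{Re}\lambda\ge0$ and $(\xi,\lambda)\ne0$. Their only decaying solution is $0$.

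We also use the standard embedding, valid for $p>d+2$ and some $\gamma>0$,
$$X_T\hookrightarrow C([0,T];W^{2-2/p,p})\cap C^\gamma([0,T];C^1(\overline\Omega)).$$

Take $A_0=A(v_0)$ and $T\le1$. For $g$ in the closed unit ball of $L^p(Q_T;T\Sigma)$, extended by zero to $Q_1$, let $v_g\in X_1$ solve
$$\partial_tv_g-A_0\Delta v_g=g,\qquad\partial_\nu v_g=0,\qquad v_g(0)=v_0.$$
With $C$ independent of $T$, we have $\|v_g\|_{X_1}\le C$ and $\|v_g-v_{\tilde g}\|_{X_1}\le C\|g-\tilde g\|_{L^p}$. By the embedding for $X_1$,
$$\sup_{t\le T}\|v_g(t)-v_0\|_{C^1}\le CT^\gamma,\qquad\sup_{t\le T}\|v_g(t)-v_{\tilde g}(t)\|_{C^1}\le CT^\gamma\|g-\tilde g\|_{L^p}.$$
Define
$$\Phi(g)=(A(v_g)-A_0)\Delta v_g+F(v_g,\nabla v_g)\quad\text{on }Q_T.$$
Since $A$ and $F$ are locally Lipschitz,
$$\|\Phi(g)\|_{L^p}\le C(T^\gamma+T^{1/p}),\qquad\|\Phi(g)-\Phi(\tilde g)\|_{L^p}\le CT^\gamma\|g-\tilde g\|_{L^p}.$$
For all small $T$, the map $\Phi$ is therefore a contraction of the unit ball. Its fixed point $g$ gives a solution $v_g$ of (9).

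Conversely, let $v\in X_T$ solve (9). For small $T'$, the function $g=\partial_tv-A_0\Delta v$ lies in the unit ball of $L^p(Q_{T'})$ and is a fixed point of $\Phi$ there. So any two solutions agree near $t=0$. Restarting at the end of their maximal initial interval of agreement shows that they agree on $[0,T]$. $\blacksquare$
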